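\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\qe}{\mathfrak{q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CalZ}{\mathcal Z}
\newcommand{\CalX}{\mathcal X}
\newcommand{\CalK}{\mathcal K}
\newcommand{\sS}{\mathsf S}
\newcommand{\tr}{\mathsf T}
\newcommand{\hf}{\tfrac12}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{Noncommutative Jacobi identities\\ for classical affine quivers, and $qq$-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the noncommutative Jacobi identity of Grekov and Nekrasov from circular quivers to all classical affine Dynkin diagrams. In the general $\Omega$-background we prove infinite product formulas for all fundamental $qq$-characters of $\hat A_r$ and $\hat D_r$, and for the basic ones of $\hat E_6$ and $\hat E_7$. As an application we compute the Euler characteristics of the $\hat D_r$ quiver varieties with arbitrary framing.
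\end{abstract}

\tableofcontents

\section{Introduction}

The Seiberg--Witten geometry of a quiver gauge theory is encoded in the characters of the Kac--Moody algebra of the quiver \cite{NP}. With one $\Omega$-deformation parameter switched on, these become $q$-characters \cite{FR,NPS}. With both, they become $qq$-characters \cite{N1}. For an affine quiver they are infinite sums. Grekov and Nekrasov \cite{GN} found that for a circular quiver the generating function of the $q$-characters is an ordered infinite product of first order difference operators, a noncommutative form of Jacobi's triple product. Matrix, $K$-theoretic and elliptic versions are in \cite{G}. Zenkevich \cite{Z} lifted the identity to the $qq$-character of the one-node quiver $\hat A_0$. To our knowledge no such identity was known outside type $A$.

In this paper we prove three results.
\begin{enumerate}
\item A Jacobi identity holds for each of the six remaining classical families $D^{(1)}$, $B^{(1)}$, $C^{(1)}$, $A^{(2)}_{\rm odd}$, $A^{(2)}_{\rm even}$, $D^{(2)}$. The product follows a billiard trajectory on the Dynkin diagram. Every coefficient is expressed through the fundamental $q$-characters (Theorem 1).
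\item For $\hat A_r$ the identity holds for generic $\ve_1,\ve_2$ and every $r$ (Theorem 2).
\item For generic $\ve_1,\ve_2$, every fundamental $qq$-character of $\hat D_r$ is an infinite operator product of explicit currents. So are the basic $qq$-characters of $\hat E_6$ and $\hat E_7$ (Theorem 3).
\end{enumerate}
We do not obtain a two-sided identity for the exceptional diagrams, or any formula for $\hat E_8$. Non-simply-laced diagrams are treated at the level of $q$-characters only.

Several ingredients come from earlier work. The factors by which our trajectory is reflected are the middle factors of the finite type $L$-operators of Kuniba, Okado, Suzuki and Yamada \cite{KOSY}, which originate in \cite{KOS,TK}. The substitution operators of Theorem 2 play the role of the vertex operators in \cite{Z}. Building Fock modules from infinitely many vector representations is the idea of \cite{FFJMM}, carried over to $qq$-characters in \cite{KN}. The posets of Theorem 3 are Green's full heaps \cite{Gr}.

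Section $\bf 2$ contains the identity for $q$-characters, and section $\bf 3$ treats the general $\Omega$-background. Section $\bf 4$ gives the application to quiver varieties. Section $\bf 5$ comments on the gauge theory meaning of the results.

\section{Noncommutative identities}

\subsection{Quivers and $q$-characters}

We measure $x$ in units of $\frac12(\ve_1+\ve_2)$. The symbols $Y_i(x+u)$ are independent commuting variables. A function written without an argument is evaluated at $x$. For a sign $\eta$ put $\eta_k=(-1)^k\eta$.

Consider the positions $0,1,\dots,n$, with $n\ge2$. Each interior position $p$ is a node, with
\[
y_p=Y_p,\qquad A_p=\frac{y_p(x+1)\,y_p(x-1)}{y_{p-1}\,y_{p+1}},\qquad d_p=1 .
\]
The positions $0$ and $n$ are \emph{walls}, each of type $D$, $B$ or $C$. A wall of type $D$ carries two nodes $\pm$, and the others carry one. Write $y$ for $y_0$ or $y_n$, and $w$ for its neighbour $y_1$ or $y_{n-1}$. Define
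\[
\begin{array}{llll}
D:& y=Y_+Y_-, & A_\pm=Y_\pm(x+1)Y_\pm(x-1)/w, & d=1,\\[3pt]
B:& y=Y(x+\hf)Y(x-\hf), & A=y/w, & d=\hf,\\[3pt]
C:& y=Y, & A=Y(x+2)Y(x-2)\big/\big(w(x+1)w(x-1)\big), & d=2 .
\end{array}
\]
The pairs of walls $DD$, $DB$, $DC$, $CC$, $BB$, $BC$ give the diagrams
\[
D^{(1)}_{n+2},\quad B^{(1)}_{n+1},\quad A^{(2)}_{2n+1},\quad C^{(1)}_n,\quad D^{(2)}_{n+1},\quad A^{(2)}_{2n}.
\]
For $BC$ we also allow $n=1$. Together with the circular ones, these are all the classical affine diagrams.

A monomial is \emph{dominant} if it has no negative exponents. The smallest argument in $A_i(x+u)^{-1}$ occurs only in the factor $Y_i(x+u-d_i)^{-1}$. Hence the shifts of the $A_i$ are multiplicatively independent, and:

\medskip\noindent
{\bf (L)} Let $B$ be a nonempty product of $A^{-1}$'s whose smallest argument is smaller than every argument in a monomial $m$. Then $mB$ is not dominant.
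\medskip

We work with series of monomials $m_0B$, where $m_0$ is fixed and $B$ is a Laurent monomial in the $A$'s. The \emph{degree} of $m_0B$ is the number of $A^{-1}$'s minus the number of $A$'s. A sum converges if it has finitely many terms below each degree. Let $\CalK_i$ be the ring generated by the shifts of
\[
t_i=Y_i(x+d_i)\,(1+A_i^{-1})\qquad\text{and}\qquad Y_j^{\pm1},\quad j\ne i .
\]
A series is \emph{screened} if, for every $i$, it is a convergent sum of elements of $\CalK_i$.

\medskip\noindent{\bf Lemma 1.} \emph{A screened series with no dominant monomial is zero.}

\medskip\noindent{\bf Proof.} Each product of generators of $\CalK_i$ is a monomial $m$ without negative powers of $Y_i$, plus terms of higher degree. Distinct products give distinct $m$. So the lowest degree part of an element of $\CalK_i$ has no negative powers of $Y_i$. The same holds for a convergent sum of such elements, and for every $i$. $\blacksquare$

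\medskip
The \emph{fundamental $q$-character} $\chi_i(x)$ is the screened series which equals $Y_i(x)$ plus non-dominant monomials $Y_i(x)B$. This is the characterization used in \cite{FR,FM,H}, and we take it as the definition. Uniqueness is Lemma 1. Existence will be part of our proof.

\subsection{Steps and walls}

Let $\sS f(x)=f(x+1)\sS$. Let $\tr$ be the anti-involution which fixes functions and inverts $\sS$. To a step from $p$ to $p'=p\pm1$ we assign
\[
L_{p,p'}=y_p^{-1}\,\sS\,y_{p'}+\sS^{-1},\qquad \ell=1 .
\]
To a wall we assign an operator $K$ and an integer $\ell$:
\[
\begin{array}{lll}
D:& K=1+\sum_{k\ge1}\sum_{\eta=\pm}Y_\eta^{-1}\,\sS^{2k}\,Y_{\eta_k}, & \ell=0,\\[4pt]
B:& K=\sum_{k\ge0}Y(x+\hf)^{-1}\,\sS^{2k+1}\,Y(x-\hf), & \ell=-1,\\[4pt]
C:& K=\sS^{-2}-Y^{-1}\sS^2\,Y, & \ell=2 .
\end{array}
\]
Each of these operators equals $\sS^{-\ell}$ plus higher powers of $\sS$.

\medskip\noindent{\bf Lemma 2.} \emph{At an interior node $p$,}
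\[
y_{p\mp1}\,L_{p\mp1,p}\,L_{p,p\pm1}=y_{p\mp1}\sS^{-2}+t_p+\sS^2y_{p\pm1}.
\]
\emph{If $L$ and $\bar L$ are the steps into and out of a wall, then $wLK\bar L$ equals}
\[
\begin{array}{ll}
D:& w\sS^{-2}+t_+t_--\sS^2w+\sum_{m\ge1}\sum_\eta t_\eta\,\sS^{2m}\,t_{\eta_{m+1}},\\[4pt]
B:& w\sS^{-1}-\sS w+\sum_{m\ge0}t\,\sS^{2m+1}\,t,\\[4pt]
C:& w\sS^{-4}+t(x-1)\sS^{-2}-t(x+1)\sS^2-\sS^4w .
\end{array}
\]

\noindent{\bf Proof.} The interior case and case $C$ are direct multiplications. In the other two cases write $t=a+b$, with $a=Y(x+d)$ and $b=w/Y(x-d)$. In case $D$,
\beq\label{halfD}
wLY_\eta^{-1}=a_{-\eta}\sS+b_\eta\sS^{-1},\qquad Y_\eta\bar L=\sS b_{-\eta}+\sS^{-1}a_\eta .
\eeq
Write $K=\sum_{k,\eta}c_kY_\eta^{-1}\sS^{2k}Y_{\eta_k}$, where $c_k=0,\hf,1$ for $k<0$, $k=0$, $k>0$ respectively. With $\eta'=\eta_{m+1}$, the part of $wLK\bar L$ of order $2m$ is
\[
\sum_\eta\Big(c_{m-1}\,a_\eta\sS^{2m}b_{\eta'}+c_m\big(a_\eta\sS^{2m}a_{\eta'}+b_\eta\sS^{2m}b_{\eta'}\big)+c_{m+1}\,b_\eta\sS^{2m}a_{\eta'}\Big).
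\]
Now use $a_\eta\sS^2b_\eta=\sS^2w$ and $b_\eta\sS^{-2}a_\eta=w\sS^{-2}$. In case $B$,
\beq\label{halfB}
wL\,Y(x+\hf)^{-1}=a\sS+b\sS^{-1},\qquad Y(x-\hf)\bar L=\sS b+\sS^{-1}a .
\eeq
Multiply out, and use $a\sS b=\sS w$ and $b\sS^{-1}a=w\sS^{-1}$. $\blacksquare$

\subsection{The Jacobi identity}

Start at a position $p$ and move in the direction $\pm$. Record $L$ for each step. On standing at a wall and facing it, record $K$ and turn around. This gives a periodic sequence of operators $F_1,F_2,\dots$, with integers $\ell_1,\ell_2,\dots$. Put
\beq\label{ray}
\CalZ_p^\pm=\overrightarrow{\prod_{j\ge1}}\Big(\sS^{-\ell_1-\dots-\ell_{j-1}}\,F_j\,\sS^{\ell_1+\dots+\ell_j}\Big),
\qquad \CalZ_p=(\CalZ_p^-)^{\tr}\cdot y_p\cdot\CalZ_p^+ .
\eeq
Each factor of $\CalZ_p^\pm$ is a power series in $\sS^2$ with constant term $1$. A \emph{term} of a product is a choice of one summand in each factor, equal to $1$ in almost all factors.

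\medskip\noindent{\bf Theorem 1.} \emph{For every $p$ the coefficients of $\CalZ_p$ converge, and}
\beq\label{main}
(\CalZ_p^-)^{\tr}\cdot y_p\cdot\CalZ_p^+=\sum_{M\in\BZ}\sS^M\,T_{p+M}(x)\,\sS^M .
\eeq
\emph{Here $T_m=\chi_m$ for $0<m<n$. The other $T_m$ are determined by the following rules at the wall $n$, valid for all $M\in\BZ$:}
\[
\begin{array}{ll}
D:& T_{n+M}+T_{n-M}=\sum_\eta\chi_\eta(x-M)\,\chi_{\eta_{M+1}}(x+M),\\[4pt]
B:& T_{n+M}+T_{n-1-M}=\chi(x-M-\hf)\,\chi(x+M+\hf),\\[4pt]
C:& T_{n+M}+T_{n+2-M}=0,\qquad T_n=\chi ,
\end{array}
\]
\emph{and by the same rules at the wall $0$, with $T_{n+k}$ replaced by $T_{-k}$. The characters on the right are those of the nodes of the wall. If $\sum_{k\ge0}e_k\sS^{2k}$ is the product \eqref{ray} leading away from a wall, then}
\beq\label{spinor}
D:\ \ \chi_\eta=\sum_{k\ge0}\sS^{-2k}Y_{\eta_k}e_k\sS^{2k},\qquad
B:\ \ \chi(x-\hf)=\sum_{k\ge0}\sS^{-2k}Y(x-\hf)e_k\sS^{2k}.
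\eeq

\medskip\noindent{\bf Remark.} If there are no walls and the positions run over $\BZ$, then \eqref{main} with $T_m=\chi_m$ is the identity of \cite{GN}. The dictionary is $Y_{a,b}=y_{p+b-a}(x-a-b)$ and ${\bf S}=\sS^{-2}$.

\medskip\noindent{\bf Proof.}
\emph{1. Moving the base point.} We have
\[
\CalZ_p^+=L_{p,p+1}\CalZ_{p+1}^+\sS,\qquad \CalZ_{p+1}^-=L_{p+1,p}\CalZ_p^-\sS,\qquad L_{p+1,p}^{\tr}\,y_{p+1}=y_p\,L_{p,p+1}.
\]
Therefore $\CalZ_{p+1}=\sS^{-1}\CalZ_p\,\sS^{-1}$, term by term. It suffices to prove convergence for one $p$. Then \eqref{main} defines series $T_m$ which do not depend on $p$.

\smallskip
\emph{2. Convergence and dominant terms.} A step contributes a factor $1+z\sS^2$ to \eqref{ray}. We call $z$ its \emph{letter}. On passing through an interior node the letter is multiplied by a shift of the corresponding $A^{-1}$.

At a wall, shift $x$ so that the factor is $K\sS^\ell$. The letters before and after the wall are then $z=y(x+2)/w(x+1)$ and $z'=w(x+1-\ell)/y(x-\ell)$, and
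\beq\label{letters}
\begin{array}{ll}
D:& K=(1+u_+\sS^2)(1-u_-\sS^2u_+\sS^2)^{-1}(1+u_-\sS^2),\\
& u_\pm=zA_\pm(x+1)^{-1},\qquad z'=u_+A_-(x+1)^{-1},\\[4pt]
B:& K\sS^{-1}=(1-u\sS^2)^{-1},\qquad u=zA(x+1)^{-1},\qquad z'=uA(x+2)^{-1},\\[4pt]
C:& K\sS^2=1-z\sS^2z'\sS^2,\qquad z'=zA(x)^{-1}.
\end{array}
\eeq
Suppose a ray begins with a step, with letter $z_1$. Then each of its terms of order $2k$ is $\pm(z_1\sS^2)^k$ times a product of $A^{-1}$'s. For given $k$, only finitely many terms have a given number of $A^{-1}$'s.

Let $p$ be interior, and let $\bar z_1$, $z_1$ be the first letters of $\CalZ_p^-$, $\CalZ_p^+$. Then $\sS^{-2}\bar z_1y_pz_1\sS^2=y_pA_p(x-1)^{-1}$, so that
\beq\label{pairs}
(\sS^{-2}\bar z_1)^l\,y_p\,(z_1\sS^2)^l=y_p\prod_{j=1}^lA_p(x+1-2j)^{-1}.
\eeq
A term of $\CalZ_p$ built from the orders $-2l$ and $2k$ thus has degree at least $\min(k,l)$, counted from a monomial which depends only on $k-l$. This proves convergence. Every term of $T_p$ other than $y_p$ has $k=l\ge1$. By \eqref{pairs} and (L) it is not dominant.

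Next let $p=n$ be a wall of type $C$, and let $z_1=z'$ be the letter following it. In \eqref{pairs} the product is replaced by $\prod_{j=1}^lA(x-2j)^{-1}$. The initial factor of $\CalZ_n^+$ is $1-A(x)(z_1\sS^2)^2$. Its second summand inserts a single $A(x-2l)$, and in $T_n$ it requires $l\ge2$. So we again have convergence, now also for $n=1$. Every term of $T_n$ other than $Y$ retains the factor $A(x-2)^{-1}$, and is not dominant. The wall $0$ is treated symmetrically.

\smallskip
\emph{3. Screening.} Fix a node $i$, and take as base point a wall which does not contain $i$. In both rays, the factors involving $Y_i$ form consecutive blocks of the kinds listed in Lemma 2. The coefficients of these blocks lie in $\CalK_i$. Fix the power of $\sS$ in each block, and a summand in each remaining factor. The terms with these data form a finite set whose sum lies in $\CalK_i$. Hence every $T_m$ is screened. With step 2, this gives $T_p=\chi_p$ at the interior nodes and at walls of type $C$.

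\smallskip
\emph{4. The other wall nodes.} Let $Z=\sum e_k\sS^{2k}$. The sums in \eqref{spinor} are the constant terms of $\Phi Z$, where $\Phi=\sum_{k\in\BZ}\sS^{-2k}Y_{\eta_k}$ in case $D$ and $\Phi=\sum_{k\in\BZ}\sS^{-2k}Y(x-\hf)$ in case $B$. The first letter of $Z$ is $z_1=w(x+1)/y$. In the two cases,
\[
\sS^{-2}Y_{-\eta}z_1\sS^2=Y_\eta A_\eta(x-1)^{-1},\qquad \sS^{-2}Y(x-\hf)z_1\sS^2=Y(x-\hf)A(x-1)^{-1}.
\]
As in step 2, the sums converge and only their first term is dominant. By \eqref{halfD} and \eqref{halfB}, $\Phi\bar L$ equals $\sum_k\sS^{-2k-1}t_{\eta_k}$ or $\sum_k\sS^{-2k-1}t$. Using it as one more block in step 3, we see that the sums are screened. This proves \eqref{spinor}.

\smallskip
\emph{5. Reflections.} Put $Z=\CalZ_n^-$. Since $\CalZ_n^+=KZ\sS^\ell$, we have $\CalZ_n\sS^{-\ell}=Z^\tr yKZ$. Adding the transpose gives
\beq\label{refl}
\sum_M\sS^M\big(T_{n+M}+T_{n+\ell-M}\big)\sS^{M-\ell}=Z^\tr\big(yK+K^\tr y\big)Z .
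\eeq
In the cases $D$, $B$, $C$ the middle operator is, respectively,
\[
\sum_{k\in\BZ}\sum_\eta Y_{-\eta}\sS^{2k}Y_{\eta_k},\qquad \sum_{k\in\BZ}Y(x-\hf)\sS^{2k+1}Y(x-\hf),\qquad 0 .
\]
In case $D$, put $M=k-a+b$ and write
\[
\sS^{-2a}e_aY_{-\eta}\sS^{2k}Y_{\eta_k}e_b\sS^{2b}=\big(\sS^{-2a}e_aY_{-\eta}\sS^{2a}\big)\,\sS^{2M}\,\big(\sS^{-2b}Y_{\eta_k}e_b\sS^{2b}\big).
\]
By \eqref{spinor}, the right side of \eqref{refl} is $\sum_{M,\eta}\chi_\eta\sS^{2M}\chi_{\eta_{M+1}}$. In case $B$ the same manipulation gives $\sum_M\chi(x-\hf)\sS^{2M+1}\chi(x-\hf)$. Comparing coefficients yields the rules at the wall $n$. Reversing the diagram transposes $\CalZ_p$, which yields the rules at the wall $0$.

The two reflections move any integer either to an index $m$ for which $T_m$ is a fundamental character, or to a fixed point of a reflection. At a fixed point the rule itself gives $T_m$. So all $T_m$ are determined. $\blacksquare$

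\section{Identities in the general $\Omega$-background}

In this section the quiver is simply laced and $\ve_1,\ve_2$ are generic. Put
\[
s(u)=1+\frac{\kappa}{u^2-1},\qquad \kappa=\frac{4\ve_1\ve_2}{(\ve_1+\ve_2)^2}.
\]
In our units, $s(u+1)$ is the function $\frac{(u+\ve_1)(u+\ve_2)}{u(u+\ve_1+\ve_2)}$ of \cite{N1}. We write $\CalX_i(x)=Y_i(x)+\dots$ for Nekrasov's fundamental $qq$-character. The gauge couplings are suppressed. They are restored by attaching $\qe_i$ to each $A_i^{-1}$, so the degree of a term is its order in the couplings.

\subsection{Circular quivers}

For $\hat A_r$ put $n=r+1$. Extend $y_j=Y_j$ to all $j\in\BZ$ by $y_{j+n}(x)=y_j(x+\mu)$, where the mass $\mu$ is generic. Then $\ve_{3}=-1+\mu/n$ and $\ve_{4}=-1-\mu/n$. Let $\mathsf a$, $\mathsf l$ denote the arm and leg of a box. The formula of \cite{N1} reads
\beq\label{qqA}
\CalX_p=\sum_\lambda\ \prod_{\substack{\square\in\lambda\\ n\,|\,\mathsf a+\mathsf l+1}}s\big(\ve_3(\mathsf l+1)-\ve_4\mathsf a+1\big)\cdot y_p\prod_{(i,j)\in\lambda}A_{p+i-j}(x+1-i-j)^{-1}.
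\eeq
Put $z_j=y_j(x+\hf)/y_{j-1}(x-\hf)$. Let $\mathsf R_j(x)$ be the substitution
\[
z_{j+cn}(x')\longmapsto s(x'-x+c\mu)\,z_{j+cn}(x'),\qquad c\in\BZ,
\]
which fixes $z_k$ for $k\not\equiv j\bmod n$. Let $\sS\,\mathsf R_j(x)=\mathsf R_j(x+1)\sS$, and define
\[
\hat L_j=\sS^{1/2}z_j\,\sS^{1/2}+\sS^{-1/2}\mathsf R_j\,\sS^{-1/2}.
\]
In a product, each $\mathsf R_j$ acts on everything to its right and is then dropped. At $\kappa=0$ we have $\hat L_j=L_{j-1,j}$.

\medskip\noindent{\bf Theorem 2.} \emph{For every $r\ge0$,}
\[
\lim_{N\to\infty}\sS^{-N}y_{p-N}\,\hat L_{p-N+1}\cdots\hat L_{p+N}\,\sS^N=\sum_{M\in\BZ}\sS^M\CalX_{p+M}\,\sS^M .
\]

\noindent{\bf Proof.} A term is a path of $2N$ steps up or down, starting at position $p-N$ and height $-N$. An up step $j$ with midpoint at height $u$ contributes $z_j(x+u)$. A down step contributes $\mathsf R_j(x+u)$.

The terms of order $2M$ have $N+M$ up steps. The highest such path gives $y_{p+M}(x+M)$. Lowering a peak at $(j,u+1)$ multiplies the monomial by $A_j(x+u)^{-1}$. So these paths correspond to the partitions in a rectangle with sides $N\pm M$, and give the monomials of \eqref{qqA} for $\CalX_{p+M}(x+M)$.

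The boxes of $\lambda$ correspond to the pairs formed by a down step $j$ and a later up step $j'$. For such a pair $j'-j=\mathsf a+\mathsf l+1$, and the heights of the midpoints differ by $\mathsf a-\mathsf l$. The pair contributes only if $n$ divides $j'-j$. It then gives $s\big(\mathsf a-\mathsf l+\mu(\mathsf a+\mathsf l+1)/n\big)$, which is the factor in \eqref{qqA}. $\blacksquare$

\subsection{Regular observables}

Now let the quiver be of type $\hat D$ or $\hat E$. All masses can be absorbed into shifts, so that $A_i=Y_i(x+1)Y_i(x-1)/\prod_{j\sim i}Y_j$. Here there is no sum over isolated fixed points like \eqref{qqA}, and $\CalX_i$ contains derivatives. We therefore allow terms which are a monomial times a polynomial in the $\partial_x^k\log Y_j(x+u)$, $k\geq1$. The monomial is called the \emph{type} of the term.

Consider the gauge theories whose ranks are multiples of the marks of the diagram, with generic Coulomb parameters $a_{i,\alpha}$. At each order in the couplings, the poles in $x$ of an expectation value lie in the disjoint sets $a_{i,\alpha}+\frac12(\BZ\ve_1+\BZ\ve_2)$. We call these the poles of \emph{colour} $i$. A series is \emph{regular} if its expectation value has no poles in any of these theories. We use two results of Nekrasov \cite{N1,N23}.

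\medskip\noindent{\bf (N1)} The series $\CalX_i$ is regular. Apart from $Y_i(x)$, its terms have types $Y_i(x)B$, where $B$ is a nonempty product of factors $A_j(x+u)^{-1}$ with integers $u\le-1$.

\medskip\noindent{\bf (N2)} For generic $u_1,\dots,u_k$ consider the $A_1$ character
\beq\label{A1}
\prod_{b=1}^kY_i(x+u_b)\sum_{J\subset\{1,\dots,k\}}\ \prod_{a\in J,\ b\notin J}s(u_b-u_a+1)\prod_{a\in J}A_i(x+u_a-1)^{-1},
\eeq
multiplied by any monomial in the $Y_j$ with $j\ne i$. Its expectation value has no poles of colour $i$. (These poles cancel between instanton configurations which differ by one box at the node $i$.)

\medskip\noindent{\bf Lemma 3.} \emph{If a series is regular up to order $N$ in the couplings and has no terms of dominant type, then it vanishes up to degree $N$.}

\medskip\noindent{\bf Proof.} Otherwise let $\Delta\ne0$ be the coefficient of a monomial in the couplings of lowest possible degree. Then $\Delta$ has no poles when evaluated on the configuration without instantons, $Y_j=\prod_\alpha(x-a_{j,\alpha})$.

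Regard $\Delta$ as a polynomial in finitely many $Y_j(x+u)^{\pm1}$ and derivatives of the $Y_j(x+u)$. For large ranks, these values and derivatives can be prescribed arbitrarily. So a negative power of some $Y_j(x+u)$ in $\Delta$ would produce a pole at $x+u=a_{j,1}$ for generic $a$. Thus there are no negative powers, and the types occurring in $\Delta$ are dominant. This is a contradiction. $\blacksquare$

\subsection{Heaps and currents}

A \emph{box} is a pair $(i,u)$ consisting of a node and an integer height. We use the following sets $H$ of boxes.
\begin{itemize}
\item $\hat D_{n+2}$, with $\rho=n$. The boxes are $(p,u)$ with $0<p<n$ and $u-p$ odd. On the two walls they are $(0\eta,-1-2k)$ and $(n\eta,1-n-2k)$, with $k\in\BZ$ and $\eta=(-1)^k$.
\item $\hat E_6$, with $\rho=4$. The centre has all even heights. On the leg $k\in\BZ/3$, the middle node has heights $2k\pm1$ and the end node has height $2k$, modulo $6$.
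\item $\hat E_7$, with $\rho=6$. Along the chain of seven nodes the heights modulo $8$ are
\[
\{0\},\ \{\pm1\},\ \{0,\pm2\},\ \{\pm1,\pm3\},\ \{4,\pm2\},\ \{\pm3\},\ \{4\}.
\]
The remaining node has heights $\{0,4\}$.
\end{itemize}
Order $H$ by the transitive closure of the relations $(i,u)>(j,v)$ for $i\sim j$ and $u>v$. Then $(i,u)\ge(j,v)$ implies $u-v\ge\dist(i,j)$. Call a node \emph{basic} if its mark is $1$. Two properties can be read off from the lists.

\medskip\noindent{\bf (H1)} Between consecutive boxes $(i,u)>(i,u')$ there are exactly two boxes on neighbouring nodes. Their heights are $u-1$ and $u'+1$, and they lie on the same node if $u-u'>2$.

\medskip\noindent{\bf (H2)} Let $(i,u)\in H$ with $i$ basic. The boxes which are not $\le(i,u)$ are exactly those which are $\ge(i',u+2-\rho)$. Here $i'$ is a basic node which depends only on $i$, and $\dist(i,i')=\rho$.

\medskip
A \emph{strand} is a nonempty proper upper set $F\subset H$. Any two strands differ by finitely many boxes. Put
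\[
m_F=\prod_{(i,u)\ \text{maximal in}\ H\setminus F}Y_i(x+u+1)\prod_{(i,u)\ \text{minimal in}\ F}Y_i(x+u-1)^{-1}.
\]
To describe the factor at the node $i$, let $(i,u)$ be the lowest box of $F$ at $i$, and $(i,u')$ the next box below it. The factor is $Y_i(x+u-1)^{-1}$, $1$ or $Y_i(x+u'+1)$, according as $F$ contains none, one or both of the two boxes in (H1). It follows that adding a box $(i,v)$ to $F$ multiplies $m_F$ by $A_i(x+v)^{-1}$. Thus the strands whose monomial involves $Y_i$ come in pairs $m$, $mA_i^{-1}$, and $m$ contains $Y_i$ exactly once.

For a basic node $i$, translate $H$ so that it contains $(i,-1)$. Let $F^\circ$ be the strand of all boxes not $\le(i,-1)$. Define the \emph{current}
\[
V_i(x)=\sum_Fm_F,\qquad\text{with reference monomial}\quad m^\circ=m_{F^\circ}=\frac{Y_i(x)}{Y_{i'}(x-\rho)} .
\]
In type $\hat D$ a strand is the set of boxes above a path from one wall to the other. So the current is made of the steps of section $\bf 2$: $V_{0+}$ is the constant term in $\sS$ of
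\[
\sum_{k\in\BZ}\sS^{-2k}Y_{0,(-)^k}\cdot L_{0,1}\cdots L_{n-1,n}\cdot\sum_{l\in\BZ}Y_{n,(-)^l}^{-1}\sS^{n+2l}.
\]

Currents are multiplied as in the quiver $W$-algebra \cite{KP}. Define a bimultiplicative pairing by
\[
\big(Y_i(x+u)\,\big|\,A_j(x+v)^{-1}\big)=s(u-v)^{\delta_{ij}} .
\]
Since $s$ is even, the pairing is symmetric on monomials in the $A$'s. For monomials $m_a=m_a^\circ B_a$ in generic relative position, put
\beq\label{star}
m_0\star\dots\star m_N=\prod_am_a\prod_{a<c}W_{ac},\qquad W_{ac}=(m_a^\circ|B_c)\,(m_c^\circ|B_a)\,(B_a|B_c).
\eeq
A factor $Y_i$ is its own reference monomial.

\subsection{The infinite product}

Let $i_0$ be basic and $i_{a+1}=i_a'$. Put $\xi_a=\delta_1+\dots+\delta_a$, and
\[
\Pi^N_{i_0}(x)=V_{i_0}(x)\star V_{i_1}(x-\rho+\xi_1)\star\dots\star Y_{i_N}(x-N\rho+\xi_N).
\]
Every factor but the last is a current. Let $\CT$ denote the constant term of the Laurent expansion, taken term by term, first in $\delta_N$, then in $\delta_{N-1}$, and so on. Thus $\CT\,\Pi^N$ is a normally ordered product, nested from the right.

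\medskip\noindent{\bf Theorem 3.} (a) \emph{For every basic node $i$ of $\hat D_r$, $\hat E_6$ or $\hat E_7$,}
\[
\CalX_i(x)=\lim_{N\to\infty}\CT\,\Pi_i^N(x).
\]
(b) \emph{For the remaining nodes $0<p<n$ of $\hat D_{n+2}$, with $\eta=(-1)^{p+1}$,}
\[
\CalX_p(x)\cdot\frac\kappa2\prod_{1\le j\le(p-1)/2}s(4j+1)=\lim_{N\to\infty}\operatorname*{Res}_{\delta=0}\ \CT\ \Pi^N_{0+}(x+p)\star\Pi^N_{0\eta}(x-p-\delta).
\]
\emph{The two products have independent variables $\delta_a$. In both parts, the $N$-th approximation is exact up to degree $N$, counted from the product of the reference monomials.}

\medskip
We begin with a lemma. In it the last factor $m_N=Y_{i_N}(x')$ may also be replaced by $Y_{i_N}(x')A_{i_N}(x'-1)^{-1}$. Call $m_a$ \emph{excited} if $m_a\ne m_a^\circ$.

\medskip\noindent{\bf Lemma 4.} \emph{Multiply a term $m_0\star\dots\star m_N$ by any function holomorphic near $\delta_1=\dots=\delta_N=0$. Its $\CT$ vanishes unless each strand $F_a$ contains $F_a^\circ$ and the excited indices form an initial segment of $0,\dots,N$.}

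\medskip\noindent{\bf Proof.} Fix $b\ge1$. The weights $W_{ac}$ with $a\ge b$ do not depend on $\delta_b$. Those with $a\le b-2$ are holomorphic at $\delta_b=\dots=\delta_N=0$, because $\delta_1,\dots,\delta_{b-1}$ are still generic. So $\CT$ vanishes if $W=\prod_{c\ge b}W_{b-1,c}$ is holomorphic there and divisible by $\delta_b$.

Among the integers, $s^{\pm1}$ has zeros or poles only at $\pm1$. Measure heights so that the factor $Y_{i_c}$ of $m_c^\circ$ is at height $-(c-b)\rho$. Write $|j|=\dist(i_b,j)$. Then $(c-b)\rho\ge|i_c|$ for $c\ge b$.

Assume that $F_c\supset F_c^\circ$ for all $b\le c<N$. For $c\ge b$, every box $(j,v)$ of $B_c$ is then $\le(i_c,-1-(c-b)\rho)$ in its own heap. Hence
\beq\label{cone}
v\le-1-|j| .
\eeq

Suppose first that $F_{b-1}\not\supset F_{b-1}^\circ$. By (H2), $F_{b-1}$ omits the box $\beta=(i_b,1)$, which generates $F^\circ_{b-1}$. Apply (H2) to $\beta$, together with the triangle inequality. It shows that every box $(j,v)$ which is not $\le\beta$ satisfies
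\[
v\ge3-\rho+\dist(i_b',j)\ge3-|j| .
\]
This applies to all boxes of $F_{b-1}$, and to all boxes of $B_{b-1}$ except $\beta$.

By (H1), each factor $Y_j^{\pm1}$ of $m_{b-1}$ therefore has height at least $2-|j|$. In view of \eqref{cone}, the pairings $(m_{b-1}|B_c)$ are holomorphic. The pairings $(m_c^\circ|B_{b-1})$ also involve only height differences of at least $3$, with one exception. The box $\beta$ enters $B_{b-1}$ as $A^{+1}$ and pairs with the factor $Y_{i_b}$ of $m_b^\circ$. This gives $s(\delta_b-1)^{-1}$, which vanishes at $\delta_b=0$. So $\CT$ vanishes. Taking for $b-1$ the largest index with $F_{b-1}\not\supset F^\circ_{b-1}$ proves the first condition.

Suppose next that $m_{b-1}$ is not excited but $m_b$ is. Then $W=\prod_{c\ge b}(m_{b-1}^\circ|B_c)$, and $m_{b-1}^\circ$ contains $Y_{i_b}^{-1}$ at height $0$. The box $(i_b,-1)$ occurs in $B_b$, and in no $B_c$ with $c>b$. It contributes $s(1-\delta_b)^{-1}$. All other factors are holomorphic by \eqref{cone}, so $\CT$ vanishes again. $\blacksquare$

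\medskip\noindent{\bf Proof of Theorem 3.} By Lemma 4, the expressions in (a) and (b) have finitely many nonzero terms in each degree, and none of negative degree.

\smallskip
\emph{Regularity.} Fix a node $i$. Wherever a product ends with $Y_i(x')$, replace this factor by $Y_i(x')\big(1+A_i(x'-1)^{-1}\big)$. By Lemma 4, the new summand contributes only when all $N+1$ factors of that product are excited. So nothing changes up to degree $N$.

Now in every factor the monomials involving $Y_i$ come in pairs $m$, $mA_i^{-1}$. Group the terms of the $\star$-product into finite packets, by allowing the exchanges within these pairs. In a packet, start from the term with no $Y_i^{-1}$, and let $Y_i(x+u_b)$ be its factors of colour $i$. By \eqref{star}, making the exchanges in a set $J$ of factors multiplies the weight by
\[
\prod_{a\in J,\ b\ne a}s(u_b-u_a+1)\prod_{\substack{a,b\in J\\ a<b}}\frac1{s(u_a-u_b+1)\,s(u_a-u_b-1)}=\prod_{a\in J,\ b\notin J}s(u_b-u_a+1).
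\]
Each packet is thus of the form \eqref{A1}, up to a factor free of $Y_i$. By (N2), its expectation value has no poles of colour $i$ for generic $\delta$'s.

This property survives $\CT$ and $\operatorname{Res}$. Indeed, these are integrals over small circles in the $\delta$'s. They commute with the integrals $\oint x^k(\cdot)\,dx$ over a fixed circle around a potential pole. Since $i$ was arbitrary, both expressions are regular up to order $N$.

\smallskip
\emph{Part} (a). The term with no excited factor gives $Y_i(x)$. By Lemma 4, every other term has type $Y_i(x)B$, with all boxes of $B$ at heights $\le-1$. By (L) these types are not dominant. Now apply Lemma 3 to the difference with $\CalX_i$, using (N1).

\smallskip
\emph{Part} (b). If the second product has an excited factor, then the type is not dominant, by (L). Otherwise its reference monomials telescope to $Y_{0\eta}(x-p-\delta)$. A pole in $\delta$ then requires a box $(0\eta,-p\pm1)$ in the first product.

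By \eqref{cone}, the factors $m_a$ with $a\ge1$ reach the wall $0$ only at heights $\le p-2n-1\le-p-3$. The heap of the factor $m_0$ contains $(0\eta,1-p)$ but not $(0\eta,-1-p)$. So $F_0$ contains both $F_0^\circ$ and $(0\eta,1-p)$. The smallest such strand lies above the path of height $-|q-p|$ at position $q$. Its monomial is
\[
Y_{0\eta}(x-p)^{-1}\;y_p(x)\;Y_{n+}(x+p-n)^{-1}.
\]
If no other factor is excited, the resulting type is $y_p(x)$. Any further box has height $\le-1$ and makes the type non-dominant, by (L).

It remains to find the coefficient of $y_p(x)$. The weights within the first product are holomorphic for this term. They telescope to $\big(Y_{n+}(x+p-n)\,\big|\,B_0\big)=1$, since $B_0$ has no box on the wall $n$. The boxes of $B_0$ at the node $0\eta$ have heights $1-p+4j$, with $0\le j\le(p-1)/2$. They give the weight $\prod_js(1+4j+\delta)$, whose residue is the constant in (b). Lemma 3 finishes the proof. $\blacksquare$

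\medskip\noindent{\bf Remark.} Part (b) is the analogue of \eqref{refl}. The walls are now summed over all $k\in\BZ$, and the truncation is produced by the constant terms. We do not claim that the limit $\kappa\to0$ reproduces Theorem 1 term by term.

\section{First applications}

Let $\mathfrak M({\bf v},{\bf w})$ be the smooth Nakajima quiver variety of type $\hat D_{n+2}$, and put
\[
E_{\bf w}=\sum_{\bf v}e\big(\mathfrak M({\bf v},{\bf w})\big)\prod_i\qe_i^{v_i},
\]
where $e$ is the Euler characteristic. Localization with respect to the framing torus gives $E_{\bf w}=\prod_iE_{\Lambda_i}^{w_i}$. For the four basic nodes $E_{\Lambda_i}$ is classical. For the other nodes, Bertsch, Gyenge and Szendr\H oi \cite{BGS} note the lack of a useful formula. Theorem 1 supplies one.

Fix $0<p<n$ and write $\qe_0=\qe_{0+}$, $\qe_n=\qe_{n+}$. Define $g_0,\dots,g_{n+1}$ by $g_{p+1}=1$ and $g_{j+1}=\qe_jg_j$. Put
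\[
\qe=\qe_{0+}\qe_{0-}\qe_{n+}\qe_{n-}\prod_{j=1}^{n-1}\qe_j^2,\qquad R=g_n^2\,\qe_{n+}\qe_{n-},\qquad
\vartheta(t)=\prod_{k\ge0}(1+t\qe^k)(1+\qe^{k+1}/t).
\]

\noindent{\bf Corollary.} \emph{$E_{\Lambda_p}$ is the coefficient of $\zeta^0$ in}
\beq\label{euler}
\frac{1}{\vartheta(-\zeta^2R)}\ \prod_{j=0}^{p}\vartheta(\zeta\qe g_j)\prod_{j=p+1}^{n+1}\vartheta(\zeta g_j)\prod_{j=0}^{n+1}\vartheta(\zeta R/g_j),
\eeq
\emph{expanded as a power series in the couplings.}

\medskip\noindent{\bf Proof.} By Nakajima \cite{Nak}, the coefficients of $\chi_p$ are the Euler characteristics of the components of the $\mathbb C^\times$-fixed loci in the varieties $\mathfrak M({\bf v},\Lambda_p)$. Hence $E_{\Lambda_p}$ is obtained from $\chi_p/Y_p$ by sending every $A_i^{-1}$ to $\qe_i$. Apply this to $T_p$.

By \eqref{letters}, the letters of $\CalZ_p^+$, divided by the first one, become $g_j\qe^k$ and $R\qe^k/g_j$. Here $k\ge0$, except that $g_j\qe^k$ with $j\le p$ requires $k\ge1$. Each letter $g$ gives a factor $1+\zeta g$. The successive walls give the denominators $1-\zeta^2R\qe^k$, $k\ge0$.

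By \eqref{pairs}, each letter of $\CalZ_p^-$ carries an extra $\qe_p$. That ray therefore gives the factors $1+1/(\zeta g)$ and the denominators $1-1/(\zeta^2R\qe^k)$, for all the remaining $k\in\BZ$. The product of the two rays is \eqref{euler}. $\blacksquare$

\medskip
For example, for the central node of $\hat D_4$ with all couplings equal to $t$,
\[
E_{\Lambda_1}=1+t+4t^2+6t^3+10t^4+21t^5+\dots
\]

\section{Gauge theory interpretation}

In the limit $\ve_2\to0$, the $q$-characters of the $\hat D_r$ theory are polynomials in $x$ \cite{NPS}. By the reflection rules of Theorem 1, so are all the $T_m$. Thus \eqref{main} is a difference operator with polynomial coefficients, factorized in terms of the $Y$-observables. Its commutative shadow is a ratio of theta functions like \eqref{euler}, in keeping with the curves of \cite{Kap,NP}. The denominator, absent in type $A$, comes from the walls.

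The rest of this section is heuristic. In \cite{GN} the sum over $M$ is conjectured to be a sum over the fluxes of an abelian gauge field on Taub--NUT space. We do not address that conjecture here. It suggests that \eqref{main} for $\hat D_r$ counts rank two bundles on the dihedral ALF space, with the two walls playing the role of the two orbifold planes of \cite{Kap}. ALF spaces exist only in types $A$ and $D$. This may explain why we find a two-sided identity for these types, and only a one-sided product for $\hat E_6$ and $\hat E_7$.

\begin{thebibliography}{99}
\bibitem{GN} A.~Grekov, N.~Nekrasov, \emph{Noncommutative Jacobi identity, and gauge theory}, arXiv:2411.17144.
\bibitem{G} A.~Grekov, \emph{Classical elliptic integrable systems from the moduli space of instantons}, arXiv:2412.00912.
\bibitem{Z} Y.~Zenkevich, \emph{Spiralling branes, affine $qq$-characters and elliptic integrable systems}, arXiv:2412.20926.
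\bibitem{NP} N.~Nekrasov, V.~Pestun, \emph{Seiberg--Witten geometry of four dimensional ${\cal N}=2$ quiver gauge theories}, arXiv:1211.2240.
\bibitem{NPS} N.~Nekrasov, V.~Pestun, S.~Shatashvili, \emph{Quantum geometry and quiver gauge theories}, arXiv:1312.6689.
\bibitem{N1} N.~Nekrasov, \emph{BPS/CFT correspondence: non-perturbative Dyson--Schwinger equations and $qq$-characters}, arXiv:1512.05388.
\bibitem{N23} N.~Nekrasov, \emph{BPS/CFT correspondence II, III}, arXiv:1608.07272, arXiv:1701.00189.
\bibitem{FR} E.~Frenkel, N.~Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras}, arXiv:math/9810055.
\bibitem{FM} E.~Frenkel, E.~Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, arXiv:math/9911112.
\bibitem{H} D.~Hernandez, \emph{Quantum toroidal algebras and their representations}, arXiv:0801.2397.
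\bibitem{KOSY} A.~Kuniba, M.~Okado, J.~Suzuki, Y.~Yamada, \emph{Difference $L$ operators related to $q$-characters}, arXiv:math/0109140.
\bibitem{KOS} A.~Kuniba, Y.~Ohta, J.~Suzuki, \emph{Quantum Jacobi--Trudi and Giambelli formulae for $U_q(B_r^{(1)})$ from the analytic Bethe ansatz}, J.~Phys.~A 28 (1995).
\bibitem{TK} Z.~Tsuboi, A.~Kuniba, \emph{Solutions of a discretized Toda field equation for $D_r$ from analytic Bethe ansatz}, J.~Phys.~A 29 (1996).
\bibitem{FFJMM} B.~Feigin, E.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin, \emph{Quantum continuous $\mathfrak{gl}_\infty$: semiinfinite construction of representations}, Kyoto J.~Math. 51 (2011).
\bibitem{KN} T.~Kimura, G.~Noshita, \emph{Gauge origami and quiver $W$-algebras}, arXiv:2310.08545.
\bibitem{KP} T.~Kimura, V.~Pestun, \emph{Quiver $W$-algebras}, arXiv:1512.08533.
\bibitem{Gr} R.~M.~Green, \emph{Combinatorics of minuscule representations}, Cambridge University Press, 2013.
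\bibitem{Nak} H.~Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J.~Amer.~Math.~Soc. 14 (2001).
\bibitem{BGS} L.~Bertsch, \'A.~Gyenge, B.~Szendr\H oi, \emph{Euler characteristics of affine ADE Nakajima quiver varieties via collapsing fibers}, arXiv:2310.14361.
\bibitem{Kap} A.~Kapustin, \emph{$D_n$ quivers from branes}, arXiv:hep-th/9806238.
\end{thebibliography}

\end{document}
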